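# Minimal penalties for Markov order estimation without a prior bound

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine how small a penalty can be if penalized likelihood is to identify the order of a Markov chain on $m$ letters when all orders compete. Let $d_r=(m-1)m^r$ be the dimension of the model of order $r$. The penalty $\alpha d_r+\beta r\log\log n$ is strongly consistent for every stationary ergodic chain if $\alpha>\alpha_m^*$ and $\beta>1$, and it is not if $\alpha<\alpha_m^*$ or $\beta<1$. Here $\alpha_m^*\in(1/2,1)$ is an explicit Poisson expectation, which may be replaced by $1/2$ once the uniform memoryless source is excluded. Thus the BIC penalty is far from minimal, even without a bound on the order, and the iterated logarithm need not multiply the dimension. We also prove that the uniform source is the only chain on which the Bayesian order estimator based on Jeffreys' prior can fail, and we find the rate of decay of the prior on orders that removes this failure.

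The proofs separate contexts according to their expected counts, and rely on tail bounds for Pearson statistics in increasing dimension.

## Contents

1. Introduction
2. Notation and background
3. Main results
4. Proof of the uniform likelihood ratio bound
5. Proof of Theorem 3.5
6. Proof of Theorem 3.6

Appendices A–C

## 1. Introduction

Wilks' theorem says that, in a regular model of dimension $d$, the maximized log-likelihood ratio behaves like half a chi-square variable with $d$ degrees of freedom. Along a sample path its largest fluctuations are of order $\log\log n$. Hannan and Quinn (1979) deduced that penalties of this order suffice to select among finitely many nested autoregressions. Similar results hold for Markov chains whose order has a known upper bound (Finesso, 1990; Zhao et al., 2001; Dorea, 2008).

Without such a bound, the true model competes with models whose dimension is comparable to the sample size, and Wilks' theorem gives no information. Csiszár and Shields (2000) proved that the BIC penalty $\frac12d_r\log n$ remains strongly consistent. They also found that the Bayesian estimator which BIC is meant to approximate diverges on the uniform memoryless source. Their work leaves two questions. Can a penalty of smaller order than $\log n$ be used without a prior bound? Is the uniform source an isolated counterexample? Background can be found in Cappé et al. (2005, Chapter 15).

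Progress on both questions has required a restriction on the candidate orders. Csiszár (2002) showed that the Bayesian estimator is consistent among orders $o(\log n)$. Van Handel (2011) reached penalties of order $d_r\log\log n$ among orders below a small multiple of $\log n$. For location mixtures, Gassiat and van Handel (2013) did dispense with the bound, but to our knowledge both questions have remained open for Markov chains. We answer them here, with sharp constants.

Our starting point is the way Boucheron and Gassiat (2009) prove a Bernstein-von Mises theorem for multinomial models of increasing dimension. They keep the cells whose expected count is large and replace the likelihood ratio on those cells by Pearson's quadratic form. They then control that form by tail bounds in which the dimension and the deviation enter additively. This additive structure is what order estimation needs: the dimension is paid once, and so is the $\log\log n$ that comes from the Borel–Cantelli lemma.

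Their theorem requires every expected count to exceed the cube of the dimension, which would again confine us to short contexts. But we need the likelihood ratio only up to $o(d_r)$, so the truncation level can be lowered to a power of $\log n$. Almost all contexts then turn out to be either above that level or absent from the sample. The only exception is the uniform source, under which all contexts cross the level together. This accounts for its special role in the choice of the penalty.

Section 2 fixes the notation. Section 3 states a likelihood ratio bound valid for all orders at once, applies it to penalized and Bayesian estimators, and compares the results with earlier ones. Proofs occupy Sections 4 to 6, and three computations are left to the appendices.

## 2. Notation and background

Let $A$ be an alphabet of size $m\ge2$. Under $\mathbb P_0$, the sequence $(X_t)_{t\ge1}$ is a stationary ergodic Markov chain on $A$ whose smallest order is $r_0$. It may be periodic and may have forbidden transitions. For a word $w$, let $P(w)=\mathbb P_0\{X_{1:|w|}=w\}$, and let $S_r=\{w\in A^r:P(w)>0\}$. The elements of $S_{r_0}$ are called states. For $r\ge r_0$ and $w\in S_r$, the law $\theta_w$ of the letter following $w$ depends only on the state that ends $w$.

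Fix $\rho\in(0,1/m]$ below all positive values of $P(z)$ and $\theta_z(x)$, for $z\in S_{r_0}$ and $x\in A$. Every positive conditional probability of a letter given its past is then at least $\rho$. In particular $P(w)\ge\rho^r$ on $S_r$.

The chain is *positive* if $S_r=A^r$ for all $r$. It is *uniform* if the $X_t$ are independent and uniformly distributed.

For $r<n$ and $w\in A^r$, let $N_n(w,x)$ be the number of $t\in(r,n]$ with $X_{t-r:t-1}=w$ and $X_t=x$. Put $N_n(w)=\sum_xN_n(w,x)$ and $\hat\theta_w(x)=N_n(w,x)/N_n(w)$. The maximized log-likelihood of order $r$ is
$$\ell_n(r)=\sum_{w\in A^r}\sum_{x\in A}N_n(w,x)\log\hat\theta_w(x).$$
For $r\ge r_0$, define
$$W_n(r)=\sum_{w\in S_r}N_n(w)\,\mathrm{KL}(\hat\theta_w,\theta_w),\tag{2.1}$$
where KL is the Kullback–Leibler divergence. Since $\ell_n(r)-\log P(X_{1:n})=W_n(r)-\log P(X_{1:r})$,
$$0\le W_n(r)\le\ell_n(r)-\log P(X_{1:n})\le W_n(r)+r\log(1/\rho).\tag{2.2}$$
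For $r<r_0$, the conditional entropy of a letter given the $r$ previous ones exceeds the entropy rate. Hence, by the ergodic theorem,
$$\lim_n n^{-1}\big(\ell_n(r)-\log P(X_{1:n})\big)<0\quad\text{almost surely.}\tag{2.3}$$

We write $L_n=\log\log n$. Positive constants $c,C$ may change from line to line. They may depend on $\mathbb P_0$ and on accuracy parameters, but never on $n$, $r$ or $w$. The next lemma is checked in Appendix A.

**Lemma 2.4.** *For $r_0\le r<n$ and $w\in S_r$, we have $\mathbb EN_n(w)=(n-r)P(w)$ and $\operatorname{Var}N_n(w)\le C(r+1)nP(w)$.*

Let $\Pi_\lambda$ be a Poisson variable with mean $\lambda$, and put
$$\psi(\lambda)=\mathbb E\Big[\Pi_\lambda\log\frac{\Pi_\lambda}\lambda\Big],\qquad g(\lambda)=m\,\psi(\lambda/m)-\psi(\lambda),\qquad \alpha_m^*=\sup_{\lambda>0}\frac{g(\lambda)}{m-1}.\tag{2.5}$$

**Lemma 2.6.** *For every $m\ge2$, $\ 1/2<\alpha_m^*<1$.*

The proof is in Appendix B. Numerically, $\alpha_2^*$ is about $0.61$. To the chain we attach the constant
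$$\alpha_0=\begin{cases}\alpha_m^*&\text{if it is uniform,}\\ 1/2&\text{if it is positive and not uniform,}\\ 0&\text{otherwise.}\end{cases}$$

## 3. Main results

### 3.1. A likelihood ratio bound for all orders

**Theorem 3.1.** (UNIFORM LIKELIHOOD RATIO BOUND) *For every $\epsilon>0$ there is a constant $K$ such that, almost surely, for all large $n$ and all $r_0\le r<n$,*
$$W_n(r)\le(\alpha_0+\epsilon)\,d_r+K\log\log n.$$
*Moreover, almost surely,*
$$\limsup_n\ \max_{\sqrt{\log n}\le r<n}\frac{W_n(r)}{d_r}=\alpha_0.$$

For a fixed order, the coefficient of the iterated logarithm does not depend on the dimension. This is a consequence of classical results, which we derive in Appendix C.

**Proposition 3.2.** *For each $r\ge r_0$, $\limsup_nW_n(r)/L_n\le1$ almost surely. If the chain is positive, then $\limsup_n(\ell_n(r_0+1)-\ell_n(r_0))/L_n=1$ almost surely.*

*Roadmap of the proof of Theorem 3.1.* The letters that follow different contexts form independent sequences. So $W_n(r)$ is a sum of independent processes, each evaluated at a random time $N_n(w)$. Contexts fall into three groups.

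- If $nP(w)$ exceeds a power of $\log n$, the random time lies in a narrow window with high probability. The supremum of the process over this window is close to half a chi-square variable.
- If $nP(w)$ is below a negative power of $\log n$, the context is unlikely to appear.
- The remaining contexts cost $O(L_n)$ each. Lemma 4.8 shows that their proportion is $o(1/L_n)$ unless the chain is uniform.

The uniform chain is handled by Poisson approximation in Proposition 4.9.

### 3.2. Minimal penalties

Given a non-negative function $\operatorname{pen}$, let $\hat r_n$ be the smallest maximizer of $\ell_n(r)-\operatorname{pen}(n,r)$ over all $0\le r<n$. The first condition below prevents underestimation and the second prevents overestimation.

**Condition 3.3.** *For each $r$, $\operatorname{pen}(n,r)=o(n)$.*

**Condition 3.4.** (PENALTY INCREMENTS) *For all large $n$ and all $r$,*
$$\operatorname{pen}(n,r+1)-\operatorname{pen}(n,r)\ge\alpha(d_{r+1}-d_r)+\beta\log\log n.$$

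**Theorem 3.5.** (MINIMAL PENALTIES) *The following statements hold almost surely.*

1. *If Conditions 3.3 and 3.4 hold with $\alpha>\alpha_0$ and $\beta>1$, then $\hat r_n=r_0$ for all large $n$.*
2. *If the chain is positive and $\limsup_n(\operatorname{pen}(n,r_0+1)-\operatorname{pen}(n,r_0))/L_n<1$, then $\hat r_n\ne r_0$ infinitely often.*
3. *If, for some $\alpha<\alpha_0$, $\operatorname{pen}(n,r)\le\alpha d_r$ for all large $n$ and all $r\ge\sqrt{\log n}$, then $\limsup_n\hat r_n=\infty$.*

The explosion in the third statement is analogous to the minimal penalty phenomenon found by Birgé and Massart (2007) in Gaussian model selection.

### 3.3. Dirichlet priors

Give the transition vectors of order $r$ independent Dirichlet$(1/2,\dots,1/2)$ priors, and make the first $r$ letters uniform. The marginal likelihood is the Krichevsky–Trofimov mixture $\mathrm{KT}_r(X_{1:n})=\prod_{t\le n}q_t(X_t)$. Here $q_t$ is uniform for $t\le r$, and otherwise
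$$q_t(x)=\frac{N_{t-1}(w,x)+1/2}{N_{t-1}(w)+m/2},\qquad w=X_{t-r:t-1}.$$
Let $\pi$ be a positive non-increasing sequence, not necessarily summable. Let $\tilde r_n$ be the smallest maximizer of $\pi(r)\,\mathrm{KT}_r(X_{1:n})$ over $0\le r<n$.

**Theorem 3.6.** (BAYESIAN ORDER ESTIMATION) *If the chain is not uniform, then almost surely $\tilde r_n=r_0$ for all large $n$. If it is uniform, the same holds provided that*
$$\liminf_r\frac1r\log\frac1{\pi(r)}>\frac{m-1}4\log m,$$
*whereas $\tilde r_n\to\infty$ almost surely if $\limsup_r\frac1r\log\frac1{\pi(r)}<\frac{m-1}4\log m$.*

The counterexample of Csiszár and Shields (2000) is the case $\log\pi(r)=o(r)$. On a binary alphabet, the prior $\pi(r)=2^{-r-1}$ is consistent for every chain.

### 3.4. Examples

Call a penalty *universal* if it is strongly consistent for every stationary ergodic chain on $A$.

1. The Hannan–Quinn penalty $c\,d_r\log\log n$ is universal if $c>(m-1)^{-2}$. Indeed $d_{r+1}-d_r\ge(m-1)^2$, so Condition 3.4 holds with any $\alpha$ and some $\beta>1$. If $c<(m-1)^{-2}$, it fails on every positive memoryless source.
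2. The penalty $\alpha d_r+\beta r\log\log n$ is universal if $\alpha>\alpha_m^*$ and $\beta>1$. It is not universal if $\alpha<\alpha_m^*$ or $\beta<1$. By Lemma 2.6, $d_r+2r\log\log n$ is universal on every alphabet.

Akaike's penalty $d_r$ is inconsistent even under a prior bound (Katz, 1981). Since $\alpha_0<1$, the next corollary shows that it does not explode when the bound is removed.

**Corollary 3.7.** *If $\operatorname{pen}(n,r)=\alpha d_r$ with $\alpha>\alpha_0$, then $(\hat r_n)_n$ is bounded in probability.*

### 3.5. Comparison with van Handel's conditions

Van Handel (2011) uses penalties $m^rf(n)\log\log n$ and searches among orders $r\le c\log n$. There, $\liminf f$ must be large enough and $c$ small enough, both in terms of the unknown chain. A rule valid for all chains therefore needs $f(n)\to\infty$ and a bound $o(\log n)$. Theorem 3.5 removes the bound and gives thresholds that depend on $m$ only. It also replaces the product $m^r\log\log n$ by the sum $m^r+r\log\log n$.

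Time-uniform inequalities for empirical divergences (Garivier and Leonardi, 2011; Kaufmann and Koolen, 2021) cost an iterated logarithm per context. Lemma 4.2(b) below is of that kind, and we use it only on a negligible set of contexts.

We do not decide the cases of equality in the thresholds of Theorems 3.5 and 3.6.

## 4. Proof of the uniform likelihood ratio bound

### 4.1. Tail bounds for Pearson statistics

Fix $r\ge r_0$. Every $w\in S_r$ occurs infinitely often. Let $\xi_{w,i}$ be the letter following its $i$-th occurrence. The variables $\xi_{w,i}$ are independent, and $\xi_{w,i}$ has law $\theta_w$. To see this, draw such an independent array and an initial word, and generate a path by reading the next unused entry of row $w$ at each occurrence of $w$. This path has law $\mathbb P_0$ and determines the array. The construction is classical (Billingsley, 1961).

Let $D_w(i)$ be $i$ times the divergence of the empirical law of $\xi_{w,1},\dots,\xi_{w,i}$ from $\theta_w$, with $D_w(0)=0$. The processes $(D_w)_{w\in S_r}$ are independent, and
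$$W_n(r)=\sum_{w\in S_r}D_w(N_n(w)).\tag{4.1}$$
As $r$ and $w$ vary, $D_w$ has only finitely many possible laws. Put $s_0=\rho/(2m)$.

**Lemma 4.2.** *The following hold uniformly in $r$ and $w$.*

*(a) For $u\ge1$, $\ \mathbb E\exp(s_0\max_{u\le i\le2u}D_w(i))\le1+2m$.*

*(b) For $n\ge1$, $\ \mathbb E\exp(s_0\max_{i\le n}D_w(i))\le(1+2m)(1+\log_2n)$.*

*(c) For every $\epsilon>0$ there are $\eta\in(0,1/10]$ and $u_0$ such that, for $u\ge u_0$ and $J=[u,(1+4\eta)u]$,*
$$\mathbb E\max_{i\in J}D_w(i)\le\tfrac{1+\epsilon}2(m-1).$$
*If the chain is positive, also $\mathbb E\min_{i\in J}D_w(i)\ge\frac{1-\epsilon}2(m-1)$.*

*Proof.* Let $T_i(x)$ count the letter $x$ among the first $i$ entries of row $w$. The divergence is dominated by Pearson's statistic. So, for $i\ge u$,
$$D_w(i)\le V_i^2:=\sum_{x:\theta_w(x)>0}\frac{(T_i(x)-i\theta_w(x))^2}{i\theta_w(x)}\le\frac m{\rho u}\max_x\,(T_i(x)-i\theta_w(x))^2.$$
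Hoeffding's maximal inequality gives $\mathbb P_0\{\max_{u\le i\le2u}D_w(i)\ge y\}\le2me^{-2s_0y}$. Integration yields (a), and summing over dyadic intervals yields (b).

By Taylor's formula and the law of large numbers, $D_w(i)=(\frac12+o(1))V_i^2$ almost surely. By Donsker's theorem, $(D_w(\lfloor ut\rfloor))_{1\le t\le2}$ therefore converges in law to $(|\mathsf B_t|^2/2t)_{1\le t\le2}$ as $u\to\infty$. Here $\mathsf B$ is a standard Brownian motion in dimension $|\operatorname{supp}\theta_w|-1$. By (a), the expectations of the maximum and of the minimum over $J$ converge as well. As $\eta\to0$, both limits tend to $\frac12\mathbb E|\mathsf B_1|^2$, which proves (c). □

From now on $\epsilon$ is fixed, and $\eta,u_0$ are given by (c). If $Y\ge0$ and $\mathbb Ee^{s_0Y}\le1+2m$, then $\log\mathbb Ee^{sY}\le s\mathbb EY+C_1s^2$ for $|s|\le s_0/2$. Take $|s|$ so small that $C_1|s|\le\epsilon/2$, and put $K_0=1/|s|$.

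Let $F\subset S_r$ be a deterministic set, and attach to each $w\in F$ a deterministic window $J_w$ as in (c). By independence and Chernoff's bound, for all $y>0$,
$$\mathbb P_0\Big\{\sum_{w\in F}\max_{J_w}D_w\ge(\tfrac12+\epsilon)(m-1)|F|+K_0y\Big\}\le e^{-y}.\tag{4.3}$$
For a positive chain, likewise,
$$\mathbb P_0\Big\{\sum_{w\in F}\min_{J_w}D_w\le(\tfrac12-\epsilon)(m-1)|F|-K_0y\Big\}\le e^{-y}.\tag{4.4}$$

### 4.2. Truncation

Let $n_j=\lceil(1+\eta)^j\rceil$. To each $n$ we associate the index $j$ with $n_j\le n<n_{j+1}$, so that $j\asymp\log n$ and $\log j=L_n+O(1)$. Put
$$r_j^-=\Big\lfloor\frac{\log n_j}{4\log(1/\rho)}\Big\rfloor,\qquad r_j^+=\lfloor2\log_mn_{j+1}\rfloor.$$
Both are of order $j$.

Call $w$ *$j$-typical* if $|N_k(w)-kP(w)|\le\eta kP(w)$ for $k=n_j$ and for $k=n_{j+1}$. Counts are non-decreasing in $n$. Hence, for large $j$, a $j$-typical word satisfies
$$N_n(w)\in J_{j,w}:=[u,(1+4\eta)u],\qquad u=(1-\eta)n_jP(w),$$
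for all $n_j\le n<n_{j+1}$. By Lemma 2.4 and Chebyshev's inequality, for large $j$ and $r_0\le r\le r_j^+$,
$$\mathbb P_0\{w\text{ is not }j\text{-typical}\}\le\frac{Cj}{n_jP(w)}.\tag{4.5}$$

If $r\le r_j^-$, then $P(w)\ge n_j^{-1/4}$ on $S_r$, so $|S_r|\le n_j^{1/4}$. Summing (4.5) over these words gives $O(j^2n_j^{-1/2})$. We recover a weak form of the typicality theorem of Csiszár and Shields (2000): almost surely, for large $j$,
$$\text{every }w\in S_r\text{ with }r_0\le r\le r_j^-\text{ is }j\text{-typical.}\tag{4.6}$$

Call $w\in S_r$ *frequent* if $n_jP(w)\ge j^5$, *rare* if $n_jP(w)\le j^{-4}$, and *moderate* otherwise. The set $M_{j,r}$ of moderate words is deterministic. For large $j$ it is empty when $r\le r_j^-$.

**Proposition 4.7.** *Almost surely, for all large $n$ and all $r_0\le r\le r_j^+$,*
$$W_n(r)\le(\tfrac12+\epsilon)(m-1)|S_r|+C\log j\,\Big(1+|M_{j,r}|+\frac{|S_r|}j\Big).$$

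*Proof.* Let $F_{j,r}$ be the set of frequent words. Let $E_{j,r}$ consist of the frequent words that are not $j$-typical and of the rare words with $N_{n_{j+1}}(w)\ge1$. By (4.5) and Markov's inequality, each word belongs to $E_{j,r}$ with probability at most $Cj^{-4}$.

Put $Z_w=\max_{i\le n_{j+1}}D_w(i)$ and $y_j=5s_0^{-1}\log j$. Lemma 4.2(b) gives
$$\mathbb E(Z_w-y_j)_+\le s_0^{-1}e^{-s_0y_j}\,\mathbb Ee^{s_0Z_w}\le Cj^{-4}.$$
Apply Markov's inequality twice, and (4.3) with $y=3\log j$. Outside an event of probability $Cj^{-3}$,
$$|E_{j,r}|\le\frac{|S_r|}j,\qquad\sum_{w\in S_r}(Z_w-y_j)_+\le\frac{|S_r|}j,$$
$$\sum_{w\in F_{j,r}}\max_{J_{j,w}}D_w\le(\tfrac12+\epsilon)(m-1)|S_r|+3K_0\log j.$$
There are $O(j)$ values of $r$. By the Borel–Cantelli lemma, almost surely these three bounds hold for all of them once $j$ is large.

In (4.1), a word outside $M_{j,r}\cup E_{j,r}$ is either frequent and typical, or absent from the sample. Any other word contributes at most $y_j+(Z_w-y_j)_+$. Adding the contributions gives the result. □

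### 4.3. Moderate words

**Lemma 4.8.** *If the chain is not uniform, then $\sup_{r\ge r_0}m^{-r}|M_{j,r}|\log j\to0$ as $j\to\infty$.*

*Proof.* Only $r>r_j^-\ge cj$ matters. If some word of length $s$ is forbidden, then $|S_r|\le m^s(m^s-1)^{\lfloor r/s\rfloor}$. So $m^{-r}|S_r|$ decays exponentially, and the claim follows.

Suppose that the chain is positive, and fix $z\in A^{r_0}$. We claim that there are words $u,v$ of equal length with $P(zuz)\ne P(zvz)$. Otherwise $P(zuz)\le m^{-|u|}$ for every $u$. Since $P(zuz)\ge\rho^{3r_0}P(u)$ for $|u|\ge r_0$, the entropy rate would equal $\log m$, and the chain would be uniform.

Let $\Delta=\log(P(zvz)/P(zuz))\ne0$ and $s=|zuz|$. By the Markov property, replacing an occurrence of $zuz$ by $zvz$ inside any word $w$ adds $\Delta$ to $\log P(w)$.

We conclude by an argument of Littlewood–Offord type. Draw $w$ uniformly from $A^r$ and cut it into $\lfloor r/s\rfloor$ blocks of length $s$ and a remainder. Let $B$ be the number of blocks equal to $zuz$ or $zvz$. It is binomial with parameters $\lfloor r/s\rfloor$ and $2m^{-s}$.

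Condition on the positions of these blocks and on all other letters. Then $\log P(w)$ is a constant plus $\Delta$ times a Binomial$(B,1/2)$ variable, whose atoms are at most $(B+1)^{-1/2}$. Moderate words are those for which $\log P(w)$ lies in a given interval of length $9\log j$. Hence
$$\frac{|M_{j,r}|}{m^r}\le\Big(1+\frac{9\log j}{|\Delta|}\Big)\,\mathbb E(B+1)^{-1/2}\le\frac{C\log j}{\sqrt r}\le\frac{C\log j}{\sqrt j}.\qquad\square$$

### 4.4. The uniform source

**Proposition 4.9.** *If the chain is uniform, then almost surely*
$$\max_{r:\ n^{0.9}\le m^r\le n^3}\Big|\frac{W_n(r)}{m^r}-g\Big(\frac{n-r}{m^r}\Big)\Big|\to0.$$

*Proof.* With $\varphi(x)=x\log x$,
$$W_n(r)=\sum_{w,x}\varphi(N_n(w,x))-\sum_w\varphi(N_n(w))+(n-r)\log m.$$
Changing one letter modifies at most $r+1$ windows in each sum, so it changes $W_n(r)$ by at most $C\log^2n$. The bounded differences inequality (McDiarmid, 1989) gives
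$$\mathbb P_0\{|W_n(r)-\mathbb EW_n(r)|\ge n^{0.8}\}\le2\exp(-cn^{0.6}/\log^4n).$$
This is summable over the pairs $(n,r)$ considered, and $n^{0.8}=o(m^r)$. It remains to evaluate the mean.

We use the following bound of Arratia et al. (1989). Let $N=\sum_tI_t$ be a sum of indicators, where $I_t$ is independent of $(I_s)_{s\notin\mathcal N_t}$ and $t\in\mathcal N_t$. Then the total variation distance between $N$ and the Poisson law with the same mean is at most
$$\sum_t\sum_{s\in\mathcal N_t}\mathbb EI_s\,\mathbb EI_t+\sum_t\sum_{s\in\mathcal N_t\setminus\{t\}}\mathbb EI_sI_t.$$

Let $q\in\{r,r+1\}$, and let $N$ count a word $u\in A^q$ among $n-r$ consecutive windows. Its mean is $\lambda_q=(n-r)m^{-q}\le n^{0.1}$. Take for $\mathcal N_t$ the windows that overlap window $t$. Two distinct windows coincide with probability $m^{-q}$, whether or not they overlap. Therefore, on average over $u$, the distance above is at most $4qnm^{-2q}\le Cn^{-0.8}\log n$, and $\mathbb EN^2\le\lambda_q+\lambda_q^2$.

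Couple $N$ and $\Pi_{\lambda_q}$ optimally. Use $\varphi(N)\le N\log n$, $\varphi(\Pi_{\lambda_q})\le\Pi_{\lambda_q}^2$ and the Cauchy–Schwarz inequality. The average over $u$ of $|\mathbb E\varphi(N)-\mathbb E\varphi(\Pi_{\lambda_q})|$ is then at most $Cn^{0.2}(n^{-0.8}\log n)^{1/2}$, which tends to $0$. So, uniformly in $r$ and with $\lambda=\lambda_r$,
$$m^{-r}\,\mathbb EW_n(r)=m\,\mathbb E\varphi(\Pi_{\lambda/m})-\mathbb E\varphi(\Pi_\lambda)+\lambda\log m+o(1)=g(\lambda)+o(1).\qquad\square$$

### 4.5. End of the proof

*Upper bound.* If $r>r_j^+$, then $m^r>n^2$ and $W_n(r)\le n\log(1/\rho)=o(d_r)$. Let now $r\le r_j^+$.

For a positive chain that is not uniform, Proposition 4.7 and Lemma 4.8 give $W_n(r)\le(\frac12+2\epsilon)d_r+CL_n$. For a chain with a forbidden word, we also have $|S_r|=o(m^r)$, so they give $W_n(r)\le2\epsilon d_r+CL_n$.

For the uniform chain, $M_{j,r}$ is empty when $m^r<n^{0.9}$ and $n$ is large. Proposition 4.7 then gives the bound with $1/2<\alpha_m^*$. The other values of $r$ are covered by Proposition 4.9.

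As $\epsilon$ is arbitrary, the first assertion follows. Since $L_n=o(d_r)$ uniformly in $r\ge\sqrt{\log n}$, the upper limit in the second assertion is at most $\alpha_0$.

*Lower bound.* There is nothing to prove if $\alpha_0=0$. For a positive chain, take $r=r_j^-$, which exceeds $\sqrt{\log n}$ for large $n$. By (4.6), and (4.4) with $y=2\log j$, almost surely $W_n(r)\ge(\frac12-\epsilon)d_r-2K_0\log j$ for all large $n$.

For the uniform chain, fix $\lambda>0$ and let $r\to\infty$ with $n=\lceil\lambda m^r\rceil$. By Proposition 4.9 and the continuity of $g$, $W_n(r)/d_r\to g(\lambda)/(m-1)$. Taking the supremum over rational $\lambda$ completes the proof. □

## 5. Proof of Theorem 3.5

*Statement 1.* Orders below $r_0$ are eventually rejected, by (2.2), (2.3) and Condition 3.3. For $r>r_0$, Condition 3.4 and (2.2) give
$$\operatorname{pen}(n,r)-\operatorname{pen}(n,r_0)\ge\alpha(d_r-d_{r_0})+\beta(r-r_0)L_n,$$
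$$\ell_n(r)-\ell_n(r_0)\le W_n(r)+r\log(1/\rho).$$
Apply Theorem 3.1 with $\epsilon<\alpha-\alpha_0$. Choose $R$ so that $\beta(R-r_0)\ge K$ and
$$(\alpha-\alpha_0-\epsilon)d_r>\alpha d_{r_0}+r\log(1/\rho)\qquad\text{for all }r\ge R.$$
For large $n$, the order $r_0$ then beats every $r\ge R$. Since $\beta>1$, Proposition 3.2 shows that it eventually beats each of the finitely many $r\in(r_0,R)$.

*Statement 2.* By Proposition 3.2, the order $r_0+1$ beats $r_0$ infinitely often.

*Statement 3.* By Theorem 3.1 and (2.2), for infinitely many $n$ there is $r\ge\sqrt{\log n}$ with
$$\ell_n(r)-\operatorname{pen}(n,r)-\log P(X_{1:n})\ge\tfrac12(\alpha_0-\alpha)d_r.$$
The right-hand side is of larger order than $L_n$. For any fixed order, the left-hand side is at most $CL_n$, by (2.2), (2.3) and Proposition 3.2. Hence $\hat r_n$ is unbounded. □

*Proof of Corollary 3.7.* Take $\epsilon<\alpha-\alpha_0$ and $R$ large. For $R\le r<\sqrt{\log n}$, use (4.6), and (4.3) with $y=r$. For larger $r$, use the second assertion of Theorem 3.1. With probability at least $1-2e^{-R}-o(1)$,
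$$W_n(r)\le(\alpha_0+\epsilon)d_r+K_0r\qquad\text{for all }R\le r<n.$$
If $R$ is large enough, (2.2) shows that $r_0$ beats all these orders. □

## 6. Proof of Theorem 3.6

Put $\Lambda_n(r)=\log(\mathrm{KT}_r(X_{1:n})/P(X_{1:n}))$. Stirling's formula, applied to each Dirichlet integral, gives
$$\log\mathrm{KT}_r(X_{1:n})=\ell_n(r)-r\log m-\sum_{w:N_n(w)\ge1}\Big(\frac{m-1}2\log N_n(w)+O(1)\Big),\tag{6.1}$$
where the $O(1)$ terms are bounded in terms of $m$ only. By (2.2), Proposition 3.2 and the ergodic theorem, for each fixed $r\ge r_0$,
$$\Lambda_n(r)=-\frac{m-1}2|S_r|\log n+O(L_n)\quad\text{almost surely.}\tag{6.2}$$
Together with (2.3) and (6.1), this eventually excludes every $r<r_0$.

*Deterministic chains.* Suppose that every state has a single successor. The chain then runs through its states cyclically, and for $r\ge r_0$ the words of $S_r$ correspond one-to-one to states. Passing from $r$ to $r+1$ lowers one count from $i+1$ to $i$ and adds a factor $1/m$. It thus multiplies $\mathrm{KT}_r$ by $(i+m/2)/(mi+m/2)\le1$. As $\pi$ is non-increasing, $\tilde r_n\le r_0$.

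From now on, some state has two successors. Then $|S_r|$ is strictly increasing for $r\ge r_0$. By irreducibility, any $|S_{r_0}|$ consecutive states along a path include one with two successors. Hence
$$\max_{w\in S_r}P(w)\le Ce^{-cr}.\tag{6.3}$$

*Short contexts.* Let $r_0<r\le r_j^-$. By (4.6), eventually $N_n(w)\ge\sqrt n$ for all $w\in S_r$. By Proposition 4.7, $W_n(r)\le C(|S_r|+L_n)$. Since $r\le C|S_r|$, (2.2) and (6.1) give, for large $n$ and uniformly in this range,
$$\Lambda_n(r)\le-\frac{m-1}5|S_r|\log n.$$
By (6.2), $r_0$ beats all such $r$ with $|S_r|\ge3|S_{r_0}|$. The other orders are finitely many, and (6.2) excludes each of them.

*Long contexts.* We use the standard Hellinger martingale. Let $p_t$ be the true conditional law of $X_t$ given its past, and put $h_t=\sum_x\sqrt{p_t(x)q_t(x)}\le1$. For each $r$, the product $\prod_{t\le n}h_t^{-1}\sqrt{q_t(X_t)/p_t(X_t)}$ is a non-negative martingale with mean one. It ever exceeds $(r+2)^2$ with probability at most $(r+2)^{-2}$. So almost surely, for all large $r$ and all $n>r$,
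$$\Lambda_n(r)\le4\log(r+2)+2\sum_{t\le n}\log h_t.\tag{6.4}$$
In view of (6.2), an order $r>r_j^-$ is rejected as soon as $h_t\le e^{-c}$ for at least $n^c$ times $t\le n$.

Suppose that the chain is not uniform, and pick a state $z$ for which $\theta_z$ is not uniform. By (6.3), at least $n^c$ words of $S_{r_j^-}$ end with $z$. By (4.6), eventually each of them is the context of some time $t\le n$. Consider the first such time for each word, and any $r>r_j^-$. Either $t\le r$, or the context of length $r$ is new at time $t$. In both cases $q_t$ is uniform while $p_t=\theta_z$, so $h_t\le e^{-c}$. This proves the first assertion.

*The uniform source: consistency.* Choose $b$ and $\delta\in(0,1)$ such that $\pi(r)\le e^{-br}$ for large $r$ and $b(2-\delta)>\frac{m-1}2\log m$. If $m^r\ge n^{2-\delta}$, then (6.4) gives
$$\log\pi(r)+\Lambda_n(r)\le-\Big(\frac{b(2-\delta)}{\log m}-o(1)\Big)\log n.$$
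By (6.2), the order $0$ beats all these orders.

Let now $r>r_j^-$ and $m^r<n^{2-\delta}$. Cut $X_{1:n-1}$ into $k=\lfloor(n-1)/r\rfloor$ disjoint blocks of length $r$, and let $T$ be the number of words that fill at least two blocks. Then
$$\mathbb ET\ge c\min(m^r,\,k^2m^{-r})\ge n^c$$
for large $n$. Multinomial counts are negatively associated, so Chernoff's bound applies to sums of increasing indicator functions of them (Dubhashi and Ranjan, 1998). Thus $\mathbb P_0\{T\le\mathbb ET/2\}\le e^{-\mathbb ET/8}$, which is summable over these pairs $(n,r)$.

At the second occurrence of any word counted by $T$, the law $q_t$ is a permutation of $(3,1,\dots,1)/(m+2)$, while $p_t$ is uniform. Hence $h_t\le e^{-c}$ at $T$ distinct times, and these orders are rejected too.

*The uniform source: divergence.* For $2^{i-1}<n\le2^i$, let $r=\lceil(2+\delta)\,i\log_m2\rceil$. Two windows of length $r$ in $X_{1:2^i}$ coincide with probability at most $2^{2i}m^{-r}\le2^{-\delta i}$. So eventually all contexts are distinct, and $\Lambda_n(r)=0$. If $\delta$ is small enough, the assumption on $\pi$ gives $\log\pi(r)\ge-(\frac{m-1}2-c)\log n$ for large $n$. By (6.2), this order eventually beats any fixed one. □

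## Appendix A: Proof of Lemma 2.4

Let $I_t$ indicate that $X_{t-r:t-1}=w$. The mean is given by stationarity. Pairs with $|s-t|\le r$ contribute at most $(2r+1)nP(w)$ to the variance.

Let $Q$ be the transition matrix on states, and let $z'$ and $z$ be the first and last states of $w$. For $t=s+r+u$ with $u\ge1$,
$$\operatorname{Cov}(I_s,I_t)=\frac{P(w)^2}{P(z')}\big(Q^{u+r_0}(z,z')-P(z')\big).$$
Let $\bar Q$ be the matrix whose rows all equal the stationary law. By irreducibility, $I-Q+\bar Q$ is invertible, and
$$\sum_{u=0}^{U-1}(Q^u-\bar Q)=(I-Q^U)(I-Q+\bar Q)^{-1}$$
is bounded uniformly in $U$. So, for each $s$, the covariances with $s+r<t\le n$ sum to at most $CP(w)^2$. □

## Appendix B: Proof of Lemma 2.6

Let $D$ be the process of Section 4.1 for the uniform law on $A$, and take $\Pi_\lambda$ independent of it. In a sample of Poisson size, the letter counts are independent Poisson variables. Hence $g(\lambda)=\mathbb ED(\Pi_\lambda)$.

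We have $D(i)\le i\log(1+V_i^2/i)$ and $\mathbb EV_i^2=m-1$. By Jensen's inequality, $\mathbb ED(i)\le i\log(1+(m-1)/i)<m-1$. By Lemma 4.2(c), $\mathbb ED(i)\to(m-1)/2$. Therefore $\sup_i\mathbb ED(i)<m-1$, and $\alpha_m^*<1$.

For the other inequality, write $\psi(\lambda)=\lambda\,\mathbb E[(1+Y)\log(1+Y)]$ with $Y=\Pi_\lambda/\lambda-1$. On $[-1,\infty)$, the function $(1+y)\log(1+y)$ differs from its Taylor polynomial of degree five by at most $Cy^6$. The Poisson moments then give $\psi(\lambda)=\frac12+\frac1{12\lambda}+O(\lambda^{-2})$. So
$$g(\lambda)=\frac{m-1}2+\frac{m^2-1}{12\lambda}+O(\lambda^{-2}),$$
which exceeds $(m-1)/2$ for large $\lambda$. □

## Appendix C: Proof of Proposition 3.2

Let $\mathcal H_r$ be the space of functions $f(w,x)$ on $S_{r+1}$ with $\sum_x\theta_w(x)f(w,x)=0$ for each $w$, equipped with the $L^2(P)$ norm. Put $U_n(f)=\sum_{r<t\le n}f(X_{t-r:t-1},X_t)$. This is a martingale with stationary ergodic increments of variance $\|f\|^2$. Stout (1970) proved that such a martingale satisfies
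$$\limsup_n\frac{U_n(f)}{\sqrt{2nL_n}}=\|f\|\quad\text{almost surely.}$$

The linear form $U_n$ is represented in $\mathcal H_r$ by the function $(N_n(w,x)-N_n(w)\theta_w(x))/P(wx)$. So $\|U_n\|^2/n$ is Pearson's statistic with $nP(wx)$ in the denominators. The ergodic theorem and Taylor's formula give
$$W_n(r)=(1+o(1))\frac{\|U_n\|^2}{2n}.$$
Applying Stout's theorem on finer and finer finite nets of the unit sphere yields $\limsup_n\|U_n\|^2/(2nL_n)\le1$. This is the first assertion.

For a positive chain, $\mathcal H_r$ has dimension $d_r$, so $\mathcal H_{r_0}$ is a proper subspace of $\mathcal H_{r_0+1}$. Let $(f_i)$ be an orthonormal basis of its orthogonal complement. By (2.2) and the above,
$$\ell_n(r_0+1)-\ell_n(r_0)=\frac1{2n}\sum_iU_n(f_i)^2+o(L_n).$$
Stout's theorem applied to $f_1$ gives the matching lower bound. □
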